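\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\CA{{\mathcal A}}
\newcommand\CD{{\mathcal D}}
\newcommand\CM{{\mathcal M}}
\newcommand\CN{{\mathcal N}}
\newcommand\CS{{\mathcal S}}
\newcommand\C{{\mathbb C}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Eigenvalue estimates for the $\al^2$-dynamo operator]
{A short proof of the eigenvalue estimates for the mean-field $\al^2$-dynamo operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modes of a spherically symmetric mean-field $\al^2$-dynamo are governed by a non-self-adjoint system of two Bessel type equations. G\"unther, Langer, and Tretter found two enclosures for its eigenvalues, by two different perturbation arguments, and deduced an anti-dynamo theorem. We obtain both enclosures from one pair of scalar identities for an eigenfunction: the first from their product, the second from their sum. The proof also improves the bound for the imaginary parts from $\max|\al'|$ to $\frac12\max|\al'|$.
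\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In a mean-field $\al^2$-dynamo, a magnetic field is sustained by helical turbulence, whose strength is described by a function $\al$. If the conductor is a ball and $\al$ depends only on the radius $r$, the induction equation splits according to the degree $l\in\{1,2,\dots\}$ of the spherical harmonics (see \cite[Chapter~14]{KR}). A mode with time dependence ${\rm e}^{\la t}$ has a poloidal part $u$ and a toroidal part $v$ which satisfy
\begin{equation}\label{system}
 (\tau+\la)u=\al v,\qquad (\tau+\la)v=\al\,\tau u-\al'u',\qquad
 \tau:=-\partial_r^2+\frac{l(l+1)}{r^2},
\end{equation}
on $(0,1]$, together with
\begin{equation}\label{bc}
 u'(1)+\theta u(1)=0,\qquad v(1)=0.
\end{equation}
The physical case is $\theta=l$. We admit all $\theta\in[0,\infty]$, where $\theta=\infty$ stands for $u(1)=0$. The mode grows if $\Re\la>0$ and oscillates if $\Im\la\ne0$.

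For real-valued $\al\in C^1([0,1])$, G\"unther, Langer, and Tretter \cite[(1.4), Corollary~6.6]{GLT} proved that all eigenvalues satisfy
\begin{equation}\label{old}
 |\Im\la|\le\|\al'\|,\qquad \Re\la\le\min\{a_\theta,\ s_\theta+\|\al'\|\},
\end{equation}
with maximum norms and with explicit constants $a_\theta$, $s_\theta$ recalled in Section~\ref{main}. This combines two theorems. The first, \cite[Theorem~4.6]{GLT}, rests on the resolvent of a triangular operator matrix, a Neumann series, and estimates in six regions of the plane. The second, \cite[Theorem~5.10]{GLT}, rests on an unbounded similarity transformation and self-adjoint perturbation theory. The later account by Stefani and Tretter \cite{ST} follows the same two routes. B\"ogli and Tretter \cite{BT} give spectral bounds and resolvent estimates that also cover the $\al^2\omega$- and $\al\omega$-models, and Kaiser and Tilgner \cite{KT} study optimal energy thresholds for $\al^2$-dynamos. (We know these last two papers only from their abstracts.)

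The purpose of this note is to replace both routes by one elementary computation. Testing the first equation in \eqref{system} with $\tau u$ and the second with $v$ gives two scalar identities, whose right-hand sides are complex conjugates of each other up to a term containing $\al'$. Their product yields the first enclosure. Their sum yields the second, and \eqref{old} comes out in the stronger form
\begin{equation}\label{new}
 |\Im\la|\le\tfrac12\|\al'\|,\qquad
 \Re\la\le\min\big\{a_\theta,\ s_\theta+\tfrac12\|\al'\|\big\}.
\end{equation}

The ingredients have known sources. Testing the two rows of an operator matrix separately is the idea of the quadratic numerical range of Langer and Tretter \cite{LT} (see also \cite{T}, and \cite{JTTV} for its use in an energy space). Multiplying the rows is Brauer's argument for Cassini ovals \cite{B}. Adding them is the classical energy balance of dynamo theory. The operator model, the form of the second equation in \eqref{system}, the weight $A_\theta^{1/2}$ on the first component, and the sets and constants in the enclosures are due to \cite{GLT}. No result of that paper is used in the proofs.

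The note is organized as follows. Section~\ref{model} defines the operators, and Section~\ref{aux} shows that their spectra consist of eigenvalues. Section~\ref{main} contains the main theorem, which includes \eqref{new} and implies the anti-dynamo theorem. In Section~\ref{comp} we recover the remaining assertions of \cite[Theorems~4.6 and~5.10]{GLT}, namely the shape of the first enclosure and the discs in the second. Section~\ref{ex} gives a case of equality. We do not revisit the supplementary results of \cite{GLT}, such as the local non-oscillation criteria.

We write $(\cdot,\cdot)$ for the scalar product in $L_2(0,1)$, linear in the first argument, and $\|\cdot\|$ for the norm, except that $\|\al\|$ and $\|\al'\|$ are maximum norms. The domain and the spectrum of an operator $T$ are $\CD(T)$ and $\sigma(T)$, and $x_+:=\max\{x,0\}$. Statement numbers in \cite{GLT} refer to the arXiv version.

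\section{Operator model}\label{model}

Fix $l\ge1$, $\theta\in[0,\infty]$, and a real-valued $\al\in C^1([0,1])$.

\begin{definition}
The operator $A_\theta$ in $L_2(0,1)$ acts as $\tau$ on the set of all $x\in L_2(0,1)$ such that $x$, $x'$ are locally absolutely continuous on $(0,1]$, $\tau x\in L_2(0,1)$, and $x'(1)+\theta x(1)=0$ (or $x(1)=0$ if $\theta=\infty$). In $L_2(0,1)\oplus L_2(0,1)$ we set
\[
 \CA_\theta:=\begin{pmatrix}-A_\theta&\al\\ \al A_\theta-\al'\partial_r&-A_\infty\end{pmatrix},
 \qquad
 \CS_\theta:=\begin{pmatrix}-A_\theta&A_\theta^{1/2}\al\\ \al A_\theta^{1/2}&-A_\infty\end{pmatrix},
\]
both with domain $\CD(A_\theta)\oplus\CD(A_\infty)$.
\end{definition}

Lemma~\ref{bessel} below shows that these matrices are well defined. The problem \eqref{system}, \eqref{bc} is the eigenvalue problem for $\CA_\theta$. Since $\al\tau-\al'\partial_r=-\partial_r\al\partial_r+\al\,l(l+1)/r^2$, this is the dynamo operator of \cite{GLT}. The operator $\CS_\theta$ is needed only for Theorem~\ref{discs}.

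\section{Auxiliary results}\label{aux}

\begin{lemma}\label{bessel}
The operator $A_\theta$ is self-adjoint with compact resolvent, and the lowest eigenvalues $\mu$ of $A_\theta$ and $\nu$ of $A_\infty$ satisfy $0<\mu\le\nu$. For $u\in\CD(A_\theta)$ and $v\in\CD(A_\infty)$ we have $\al v\in\CD(A_\theta^{1/2})$ and
\begin{equation}\label{der}
 \|u'\|\le\|A_\theta^{1/2}u\|,\qquad
 \|A_\theta^{1/2}\al v\|\le\|\al\|\,\|A_\infty^{1/2}v\|+\|\al'\|\,\|v\|.
\end{equation}
\end{lemma}

In \cite{GLT} the numbers $\mu$ and $\nu$ are called $\la_1(\theta)$ and $\la_1(\infty)$.

\begin{proof}
On $\{x\in W_2^1(0,1):x/r\in L_2(0,1)\}$ consider the form
\[
 \mathfrak a_\theta[x]:=\|x'\|^2+l(l+1)\|x/r\|^2+\theta|x(1)|^2;
\]
for $\theta=\infty$ omit the last term and require $x(1)=0$. This form is densely defined and closed, and $\mathfrak a_\theta[x]\ge\|x'\|^2+2\|x\|^2$. By the representation theorems \cite[Theorems~VI.2.1, VI.2.23]{K}, it is the form $\|T^{1/2}x\|^2$ of a self-adjoint operator $T\ge2$. The resolvent of $T$ is compact because $W_2^1(0,1)$ embeds compactly in $L_2(0,1)$.

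Integration by parts against smooth functions vanishing near $0$ gives $T\subset A_\theta$. The solutions of $\tau x=0$ are spanned by $r^{-l}$, which is not in $L_2(0,1)$, and $r^{l+1}$, which violates the boundary condition. So $A_\theta$ is an injective extension of the surjective operator $T$, and hence $A_\theta=T$.

Since $\mathfrak a_\infty$ is a restriction of $\mathfrak a_\theta$, we have $\mu\le\nu$. The remaining claims are read off from $\mathfrak a_\theta$, using $v(1)=0$, $(\al v)'=\al v'+\al'v$, and the triangle inequality.
\end{proof}

\begin{lemma}\label{compact}
The operators $\CA_\theta$ and $\CS_\theta$ are closed with compact resolvent, so their spectra consist of isolated eigenvalues. Moreover, $\CS_\theta$ is self-adjoint.
\end{lemma}

\begin{proof}
Let $\CM$ be either matrix, with off-diagonal entries $M_{12}$, $M_{21}$. For $\kappa>0$,
\[
 \CM-\kappa=-(I-\CN)\diag(A_\theta+\kappa,A_\infty+\kappa),\qquad
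 \CN:=\begin{pmatrix}0&N_1\\N_2&0\end{pmatrix},
\]
where $N_1:=M_{12}(A_\infty+\kappa)^{-1}$ and $N_2:=M_{21}(A_\theta+\kappa)^{-1}$. Every self-adjoint $A\ge0$ satisfies $\|A^j(A+\kappa)^{-1}\|\le\kappa^{j-1}$ for $0\le j\le1$. With \eqref{der} this shows, in both cases, that $\CN$ is bounded and
\[
 \|\CN^2\|\le\|N_1\|\,\|N_2\|\le\|\al\|^2\kappa^{-1}+\|\al\|\,\|\al'\|\,\kappa^{-3/2}.
\]
For large $\kappa$, therefore, $I-\CN$ is invertible and $\CM-\kappa$ has a compact, everywhere defined inverse. Finally, $\CS_\theta$ is symmetric with a real point in its resolvent set, hence self-adjoint.
\end{proof}

\section{The spectrum of $\CA_\theta$ and the two eigenvalue estimates}\label{main}

If $\al\equiv0$, then $\CA_\theta=\CS_\theta$ is diagonal with spectrum in $(-\infty,-\mu]$, and \eqref{new} holds with $a_\theta=s_\theta=-\mu$. From now on let $\al\not\equiv0$.

We first define the quantities in the enclosures. For $\la\in\C\setminus(-\infty,-\mu]$ put
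\[
 m_0(\la):=\sup_{t\ge\nu}\frac1{|t+\la|},\qquad
 m_j(\la):=\sup_{t\ge\mu}\frac{t^j}{|t+\la|}\quad(j=\tfrac12,1),
\]
and
\[
 f:=m_0\big(\|\al\|^2m_1+\|\al\|\,\|\al'\|\,m_{1/2}\big),\qquad
 \Sigma_\theta:=(-\infty,-\mu]\cup\{\la:f(\la)\ge1\}.
\]
For real $\xi>-\mu$ this reads
\begin{equation}\label{freal}
 (\nu+\xi)f(\xi)=\begin{cases}
 \big(\|\al\|^2\mu+\|\al\|\,\|\al'\|\sqrt\mu\,\big)/(\mu+\xi),&\xi\le0,\\
 \|\al\|^2+\|\al\|\,\|\al'\|\sqrt\mu/(\mu+\xi),&0\le\xi\le\mu,\\
 \|\al\|^2+\|\al\|\,\|\al'\|/(2\sqrt\xi\,),&\xi\ge\mu.
 \end{cases}
\end{equation}
So $f$ decreases continuously and strictly from $\infty$ to $0$ on $(-\mu,\infty)$. Let $a_\theta>-\mu$ be the point where $f=1$. Let $s_\theta>-\mu$ be the same point when $\|\al'\|$ is replaced by $0$, that is,
\[
 s_\theta=\begin{cases}
 -\frac{\nu+\mu}2+\sqrt{\big(\frac{\nu-\mu}2\big)^2+\mu\|\al\|^2},&\|\al\|^2\le\nu,\\
 \|\al\|^2-\nu,&\|\al\|^2>\nu.
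 \end{cases}
\]
The defining relation $\|\al\|^2m_0(s_\theta)m_1(s_\theta)=1$ implies
\begin{equation}\label{sdef}
 \|\al\|^2t_1\le(t_1+s_\theta)(t_2+s_\theta),\qquad t_1\ge\mu,\ t_2\ge\nu.
\end{equation}

\begin{theorem}\label{thm}
Let $\la\in\sigma(\CA_\theta)$. Then
\begin{enumerate}
\item[\rm i)] $|t_1+\la|\,|t_2+\la|\le\|\al\|^2t_1+\|\al\|\,\|\al'\|\sqrt{t_1}$ for some $t_1\ge\mu$, $t_2\ge\nu$;
\item[\rm ii)] $\dist\big(\la,(-\infty,s_\theta]\big)\le\frac12\|\al'\|$.
\end{enumerate}
In particular, $\la\in\Sigma_\theta$, and $\la$ satisfies \eqref{new}.
\end{theorem}

\begin{proof}
By Lemma~\ref{compact} there is an eigenvector $(u,v)\ne0$ at $\la$. Put $p:=\|A_\theta^{1/2}u\|$ and $q:=\|v\|$, and choose $t_1\ge\mu$, $t_2\ge\nu$ with
\[
 \|A_\theta u\|^2=t_1p^2,\qquad (A_\infty v,v)=t_2q^2.
\]
By the Cauchy--Schwarz inequality and \eqref{der}, the numbers $z:=(\al v,A_\theta u)$ and $w:=(\al'u',v)$ satisfy
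\begin{equation}\label{cs}
 |z|\le\|\al\|\sqrt{t_1}\,pq,\qquad |w|\le\|\al'\|\,pq.
\end{equation}
Take the scalar product of the first equation in \eqref{system} with $A_\theta u$, and of the second with $v$. Since $\al$ is real, we get
\begin{equation}\label{key}
 (t_1+\la)\,p^2=z,\qquad (t_2+\la)\,q^2=\bar z-w.
\end{equation}

i) If $pq\ne0$, multiply the two identities and use \eqref{cs}. If $pq=0$, then $z=w=0$, so $t_1+\la=0$ or $t_2+\la=0$.

ii) Adding the two identities gives
\[
 \la=\frac{2\Re z-t_1p^2-t_2q^2}{p^2+q^2}-\frac{w}{p^2+q^2}.
\]
The last term has modulus at most $\frac12\|\al'\|$ by \eqref{cs}. The first term is real, and it is at most $s_\theta$ because, by \eqref{cs} and \eqref{sdef},
\begin{equation}\label{amgm}
 2|z|\le2\sqrt{(t_1+s_\theta)(t_2+s_\theta)}\;pq\le(t_1+s_\theta)p^2+(t_2+s_\theta)q^2.
\end{equation}

Finally, if $\la\notin(-\infty,-\mu]$, dividing i) by its left-hand side gives $f(\la)\ge1$. So $\la\in\Sigma_\theta$. If $\Re\la>-\mu$, then $f(\Re\la)\ge f(\la)\ge1$, whence $\Re\la\le a_\theta$. The other bounds in \eqref{new} follow from ii).
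\end{proof}

As $a_\theta<0$ is equivalent to $f(0)<1$, we obtain \cite[Corollary~4.8]{GLT} at once.

\medskip\noindent
{\bf Anti-dynamo theorem.} {\it If $\|\al\|^2+\|\al\|\,\|\al'\|/\sqrt\mu<\nu$, then all eigenvalues of $\CA_\theta$ have negative real part.}

\section{Comparison with the earlier enclosures}\label{comp}

The second enclosure of \cite{GLT} also locates the eigenvalues near those of $\CS_\theta$. The following statement contains \cite[Theorem~5.10]{GLT}.

\begin{theorem}\label{discs}
We have $\max\sigma(\CS_\theta)\le s_\theta$, and $\dist(\la,\sigma(\CS_\theta))\le\|\al'\|$ for every $\la\in\sigma(\CA_\theta)$.
\end{theorem}

\begin{proof}
Every $y\in\CD(\CS_\theta)$ has the form $y=(A_\theta^{1/2}u,v)$ with $u\in\CD(A_\theta)$. Define $p,q,t_1,t_2,z$ as above. Inequality \eqref{amgm} did not use the eigenvalue equations, so
\[
 (\CS_\theta y,y)=2\Re z-t_1p^2-t_2q^2\le s_\theta\|y\|^2.
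\]
Now let $(u,v)$ be an eigenvector of $\CA_\theta$ at $\la$. Then $A_\theta u=\al v-\la u\in\CD(A_\theta^{1/2})$, so $y:=(A_\theta^{1/2}u,v)$ lies in $\CD(\CS_\theta)$. By \eqref{system}, the vector $(\CS_\theta-\la)y$ has the components $0$ and $\al'u'$. Since $\CS_\theta$ is self-adjoint,
\[
 \dist(\la,\sigma(\CS_\theta))\,\|y\|\le\|(\CS_\theta-\la)y\|=\|\al'u'\|\le\|\al'\|\,\|y\|.\qedhere
\]
\end{proof}

It remains to identify $\Sigma_\theta$ with the set in \cite{GLT} and to describe its shape; this involves no operators. Write $\la=\xi+{\rm i}\eta$. Minimizing $|t+\la|^2$, $t+2\xi+|\la|^2/t$, and $|1+\la/t|$ over $t$ gives
\begin{equation}\label{closed}
\begin{gathered}
 m_0^{-2}=\eta^2+(\nu+\xi)_+^2,\qquad
 m_{1/2}^{-2}=2\xi+2|\la|+(\mu-|\la|)_+^2/\mu,\\
 m_1^{-1}=\min_{0\le x\le1/\mu}|1+x\la|.
\end{gathered}
\end{equation}
The last minimum is $1$ if $\xi\ge0$, it is $|\mu+\la|/\mu$ if $|\la+\mu/2|\le\mu/2$, and it is $|\eta|/|\la|$ otherwise. Inserting these values in $f$ gives the six formulas of \cite[Proposition~4.4]{GLT}, so our $\Sigma_\theta$ is the set defined there. Together with Theorem~\ref{thm}, the next result is \cite[Theorem~4.6]{GLT}.

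\begin{theorem}\label{shape}
There is a continuous, strictly decreasing function $h$ on $(-\infty,a_\theta]$, continuously differentiable on $(-\infty,a_\theta)$, such that
\begin{gather*}
 \Sigma_\theta=\{\la:\Re\la\le a_\theta,\ |\Im\la|\le h(\Re\la)\},\\
 h(a_\theta)=0,\qquad \lim_{\xi\to-\infty}h(\xi)=\infty,\qquad \lim_{\xi\nearrow a_\theta}h'(\xi)=-\infty.
\end{gather*}
The number $a_\theta$ is determined as follows.
\begin{enumerate}
\item[\rm(i)] If $\|\al\|^2+\|\al\|\,\|\al'\|/\sqrt\mu\le\nu$, then $-\mu<a_\theta\le0$ and
\[
 a_\theta=-\tfrac{\nu+\mu}2+\sqrt{\big(\tfrac{\nu-\mu}2\big)^2+\mu\|\al\|^2+\sqrt\mu\,\|\al\|\,\|\al'\|}.
\]
\item[\rm(ii)] If the condition in {\rm(i)} fails and $\|\al\|^2+\|\al\|\,\|\al'\|/(2\sqrt\mu)\le\nu+\mu$, then $0<a_\theta\le\mu$,
\[
 a_\theta=-\tfrac{\nu+\mu-\|\al\|^2}2+\sqrt{\big(\tfrac{\nu-\mu-\|\al\|^2}2\big)^2+\sqrt\mu\,\|\al\|\,\|\al'\|},
\]
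and $\Sigma_\theta$ contains the disc $|\la+\mu/2|\le\mu/2$.
\item[\rm(iii)] Otherwise $a_\theta$ is the unique solution $\xi>\mu$ of $2\sqrt\xi\,(\xi+\nu-\|\al\|^2)=\|\al\|\,\|\al'\|$, and $\Sigma_\theta$ contains the disc $|\la|\le\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
The three cases are $f(0)\le1$, $f(\mu)\le1<f(0)$, and $f(\mu)>1$. The formulas come from solving $f(\xi)=1$ in \eqref{freal}.

By \eqref{closed}, $f$ is continuous and even in $\eta$. It is $C^1$ for $\eta>0$; for $m_1$, note that $m_1^{-1}=|\la|\dist(-1/\la,[0,1/\mu])$ and that the distance to a segment is $C^1$ off the segment. For $\eta>0$, all $m_j$ are non-increasing in $\eta$ and $\partial_\eta m_0<0$. Hence $\partial_\eta f<0$, and $f\to0$ as $\eta\to\infty$. As $\eta\searrow0$, $f$ tends to $f(\xi)$ if $\xi>-\mu$, and to $\infty$ otherwise (take $t=-\xi$ in $m_1$). So for $\xi<a_\theta$ there is a unique $h(\xi)>0$ with $f(\xi+{\rm i}h(\xi))=1$, and $h$ is $C^1$ by the implicit function theorem. With $h(a_\theta):=0$, the set $\Sigma_\theta$ has the stated form.

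Replacing $t$ by $t+\delta$ in the suprema shows that $m_j(\la+\delta)\le m_j(\la)$ for $\delta>0$. For $m_1$ this is strict if $\xi+\delta<0$, since the supremum is then attained. For $m_0$ it is strict if $\xi\ge-\nu$. Thus $f$, and with it $h$, is strictly decreasing in $\xi$. The limit $h_0$ of $h$ at $a_\theta$ satisfies $f(a_\theta+{\rm i}h_0)=1$, so $h_0=0$. For $\xi\le-\nu$, the choice $t=-\xi$ gives $1\ge\|\al\|^2|\xi|/h(\xi)^2$, so $h(\xi)\to\infty$ as $\xi\to-\infty$.

Lastly, suppose that $f(\la)=1$, $\Re\zeta\le\Re\la$, and $|\mu+\zeta|\le|\mu+\la|$. Then $|t+\zeta|\le|t+\la|$ for all $t\ge\mu$, so $\zeta\in\Sigma_\theta$. For $\la=a_\theta$ this shows that $\Sigma_\theta$ contains the disc $|\mu+\zeta|\le\mu+a_\theta$, which contains the discs in (ii) and (iii). For $\la=\xi+{\rm i}h(\xi)$ it shows that $h(\xi)^2+(\mu+\xi)^2$ is non-increasing on $(-\mu,a_\theta)$. Hence $h'(\xi)\le-(\mu+\xi)/h(\xi)\to-\infty$ as $\xi\nearrow a_\theta$.
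\end{proof}

\section{An example}\label{ex}

\begin{example}
Let $\theta=\infty$ and let $\al\equiv\al_0\ne0$ be constant, as in \cite[Example~7.1]{GLT}. If $A_\infty x=\kappa x$ with $x\ne0$, then $(x,\pm\sqrt\kappa\,x)$ is an eigenvector of $\CA_\infty$ at $\la=-\kappa\pm\al_0\sqrt\kappa$. Here $t_1=t_2=\kappa$, and equality holds in Theorem~\ref{thm}~i). If $\al_0^2\le\nu$, the eigenvalue $-\nu+|\al_0|\sqrt\nu$ equals $a_\infty=s_\infty$, so the bound for the real parts in \eqref{new} is attained.
\end{example}

\end{document}
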